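\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bs}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{On the Integrality Ratio of the Metric $s$-$t$ Path\\ Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The path version of the Held-Karp relaxation is conjectured to have integrality
ratio $\frac32$ for the metric $s$-$t$ path Traveling Salesman Problem (TSP).
[Seb\H{o} and van Zuylen, JACM 2019] proved the upper bound
$\frac32+\frac1{34}$, which [Traub and Vygen, ORL 2019] and [Zhong, ORL 2020]
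lowered to $1.5273$. We prove the upper bound $\frac32+\frac1{90}<1.5112$.
Our main tool is a decomposition of the LP solution that leaves unused a
fraction of every edge crossing several narrow cuts; the unused fractions serve
as correction vectors. We also show that an LP solution can be rounded at
$\frac32$ times its cost if no $s$-$t$ cut has value strictly between $\frac53$
and $2$. This covers all $\frac16$-integral solutions. The conjecture itself
remains open.
\end{abstract}

\section{Introduction}

An instance of the \emph{metric $s$-$t$ path TSP} consists of a complete graph,
nonnegative edge costs $c$ obeying the triangle inequality, and two distinct
vertices $s$ and $t$. The task is to find a cheapest Hamiltonian path with ends
$s$ and $t$. The standard lower bound for this problem is the path version of
the Held-Karp linear programming (LP) relaxation. Its \emph{integrality ratio}
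is the supremum, over all instances, of the optimal cost divided by the LP
value. The ratio is at least $\frac32$ and is conjectured to equal $\frac32$,
see \cite{TV19,TV24}. For graph metrics the conjecture is a theorem of
Seb\H{o} and Vygen \cite{SV14}.

Hoogeveen's variant of Christofides' algorithm has approximation factor
$\frac53$ \cite{Hoo91}. An, Kleinberg, and Shmoys \cite{AKS15} obtained
$\frac{1+\sqrt5}{2}$ relative to the LP by sampling the spanning tree from a
convex decomposition of the LP solution, and Seb\H{o} \cite{Seb13} showed that
the same algorithm achieves $\frac85$. Gao \cite{Gao15} derived both bounds from
a single correction vector, supported on the cheapest edge of each narrow cut.
More careful decompositions led to $1.599$ (Vygen \cite{Vyg16}) and to $1.566$
(Gottschalk and Vygen \cite{GV18}). Seb\H{o} and van Zuylen \cite{SvZ19} then
reached $\frac32+\frac1{34}$ by deleting \emph{lonely} edges, that is, edges
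alone in a narrow cut, from the tree before correcting parities. Traub and Vygen
\cite{TV19} sharpened the analysis to $1.5284$, and Zhong \cite{Zho20} to
$1.5273$. To our knowledge this is the best earlier bound on the integrality
ratio. Relative to the optimal path, dynamic programming gives the approximation
factor $\frac32$ \cite{Zen19}, and even slightly less \cite{TVZ22,KKO21}, but
these results do not bound the integrality ratio.

In this paper, we show that the integrality ratio is at most
$\frac{68}{45}=\frac32+\frac1{90}$ (Theorem~\ref{thm:main}). This removes more
than half of the distance between $1.5273$ and the conjectured value. We also
enlarge the class of LP solutions for which the factor $\frac32$ is known. Gao
\cite{Gao15} proved it for half-integral solutions, and the analysis of
\cite{SvZ19} gives it when all narrow cuts have value at most $\frac32$. We
prove it when all narrow cuts have value at most $\frac53$
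(Theorem~\ref{thm:53}).

We build on the fractional $T$-join of \cite{AKS15}, the cheapest-edge
corrections of \cite{Gao15}, the layered trees of \cite{GV18} in the matroid
form of \cite{SvZ19,SSTvZ18}, and the deletion and reconnection scheme of
\cite{SvZ19}. We add two ingredients. First, the correction vectors in these
papers repair one narrow cut at a time, whereas an edge crossing many narrow cuts
can repair all of them at once. We prove that a fraction of each such edge can
be withheld from the decomposition, in exchange for additional lonely edges.
Second, we pay for the additional edges by deleting only two thirds of the
lonely edges, selected by a $3$-colouring that depends on their costs. Deleting
fewer edges can save more, because reconnection is needed less often.

Section~\ref{sec:pre} fixes the notation and recalls the facts that we use.
Section~\ref{sec:dec} proves the decomposition theorem. Section~\ref{sec:round}
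describes the rounding algorithm and proves the two bounds.
Section~\ref{sec:gap} explains where the argument stops short of $\frac32$.

\section{Preliminaries}\label{sec:pre}

Let $G=(V,E)$ be the complete graph, with $|V|\ge3$. For $U\subseteq V$, the sets
$\delta(U)$ and $E(U)$ consist of the edges with exactly one end and with both
ends in $U$, respectively. An \emph{$s$-$t$ cut} is a vertex set containing
exactly one of $s$ and $t$. For $x\in\mathbb{R}^E$ and $A\subseteq E$ we write
$x(A)=\sum_{e\in A}x_e$ and $c(x)=\sum_e c_ex_e$. For disjoint $U,U'\subseteq V$,
$x(U,U')$ is the sum of $x$ over the edges between $U$ and $U'$. The incidence
vector of $A$ is $\cX^A$, and $(z)^+=\max\{z,0\}$.

\subsection{The linear program}

The relaxation is
\[
\begin{aligned}
\text{(\textbf{L.P.})}\quad \text{minimize}:\ & c(x)\\
\text{subject to}:\ & x(\delta(s))=x(\delta(t))=1\\
& x(\delta(v))=2 && \forall\ v\ne s,t\\
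& x(\delta(U))\ge1 && \forall\ s\text{-}t\text{ cuts }U\\
& x(\delta(U))\ge2 && \forall\ \emptyset\subsetneq U\subsetneq V,\ |U\cap\{s,t\}|\text{ even}\\
& x\ge0 .
\end{aligned}
\]
Throughout, $x$ is a fixed feasible solution. For nonempty $U\subseteq V$, the
constraints give
\begin{equation}\label{eq:nu}
\nu(U):=|U|-1-x(E(U))=\tfrac12\bigl(x(\delta(U))+|U\cap\{s,t\}|\bigr)-1\ \ge0 .
\end{equation}
In particular $\nu(V)=0$. For disjoint nonempty sets,
\begin{equation}\label{eq:union}
\nu(U\cup U')=\nu(U)+\nu(U')+1-x(U,U').
\end{equation}

\subsection{$T$-joins}

For $T\subseteq V$ of even size, a \emph{$T$-join} is an edge set whose
odd-degree vertices are exactly those of $T$. A set $U$ is \emph{$T$-odd} if
$|U\cap T|$ is odd. A \emph{fractional $T$-join} is a vector $f\ge0$ with
$f(\delta(U))\ge1$ for all $T$-odd $U$.

\begin{lemma}[\cite{EJ73}]\label{lem:Tjoin}
For nonnegative edge costs, a cheapest $T$-join costs no more than any fractional
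$T$-join.
\end{lemma}

The set $T$ of \emph{wrong degree vertices} of an edge set $K$ is the symmetric
difference of $\{s,t\}$ and the set of odd-degree vertices of $K$. Summing
degrees shows that an $s$-$t$ cut $U$ is $T$-odd if and only if
$|K\cap\delta(U)|$ is even.

\subsection{Matroids and convex decomposition}

We use Edmonds' theorem on sums of polymatroids in the following form.

\begin{lemma}[{see \cite[Chapter 44]{Sch03}}]\label{lem:sum}
Let $r_1,\dots,r_p$ be rank functions of matroids on $E$, and let
$\mu_1,\dots,\mu_p>0$. Suppose that $y\ge0$ satisfies
$y(A)\le\sum_i\mu_ir_i(A)$ for all $A\subseteq E$, with equality for $A=E$. Then
$y=\sum_i\mu_iy_i$, where $y_i$ is a convex combination of bases of the $i$th
matroid.
\end{lemma}

\subsection{Narrow cuts and layers}

A set $Q$ with $s\in Q$ and $t\notin Q$ is a \emph{narrow cut} if
$\eps_Q:=2-x(\delta(Q))$ is positive. The narrow cuts form a chain $\cC$ under
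inclusion \cite{AKS15}. It starts with $\{s\}$ and ends with $V\bs\{t\}$, and we
picture it from left to right. An edge \emph{crosses} $Q$ if it lies in
$\delta(Q)$; the narrow cuts crossed by an edge are consecutive in the chain. We
say that $Q$ \emph{splits} $U$ if both $U\cap Q$ and $U\bs Q$ are nonempty.

Put $\eps_\emptyset=\eps_V=1$. An \emph{interval} is a set $N=Q'\bs Q$, where the
\emph{ends} $Q\subsetneq Q'$ belong to $\cC\cup\{\emptyset,V\}$. Let
$j(N)=x(\delta(Q)\cap\delta(Q'))$ be the value of the edges that jump over $N$.
Enlarging an interval cannot increase $j$. By \eqref{eq:nu},
\begin{equation}\label{eq:interval}
\nu(N)=1-j(N)-\tfrac12(\eps_Q+\eps_{Q'})\ \ge0 .
\end{equation}

Let $\cS\subseteq\cC$. An \emph{$\cS$-interval} has both ends in
$\cS\cup\{\emptyset,V\}$. The minimal $\cS$-intervals are the
\emph{$\cS$-blocks}; they partition $V$. An edge is \emph{$\cS$-short at $Q$} if
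$Q$ is the only member of $\cS$ that it crosses, and \emph{$\cS$-long} if it
crosses at least two members. An \emph{$\cS$-tree} consists of a spanning tree of
each $\cS$-block and one $\cS$-short edge at each $Q\in\cS$. Such a tree is
connected on every $\cS$-interval, and it is an $\cS'$-tree for all
$\cS'\subseteq\cS$. The $\cS$-trees are the bases of a matroid. With $r$ denoting
the rank in the graphic matroid, its rank function is
\[
r_\cS(A)=\sum_{\cS\text{-blocks }M}r(A\cap E(M))
+\bigl|\{Q\in\cS: A\text{ has an $\cS$-short edge at }Q\}\bigr| .
\]

For $0\le\tau<1$, the \emph{layer} $\tau$ is the chain
$\cC_\tau=\{Q\in\cC:\eps_Q>\tau\}$. Thus $\cC_0=\cC$, and the chains shrink as
$\tau$ grows. We abbreviate ``$\cC_\tau$-block'' to ``$\tau$-block'', and so on.
Let $\Lambda_\tau$ be the set of $\tau$-long edges, and let
\[
\ell(e)=\int_0^1\cX^{\Lambda_\tau}_e\,d\tau .
\]
For $Q\in\cC_\tau$, let $H_\tau(Q)$ be the set of $\tau$-short edges at $Q$, let
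$e_\tau(Q)$ be a cheapest edge in it, and let $m_\tau(Q)$ be the cost of that
edge. As $\tau$ increases to $\eps_Q$, the set $H_\tau(Q)$ grows, so $m_\tau(Q)$
does not increase. There are finitely many distinct chains $\cC_\tau$, and all
choices made for layer $\tau$ will depend only on $\cC_\tau$.

Let $Q^-$ and $Q^+$ be the left and right neighbours of $Q\in\cC_\tau$ in
$\cC_\tau\cup\{\emptyset,V\}$, and let $M^-=Q\bs Q^-$ and $M^+=Q^+\bs Q$. Put
\[
j_\tau(Q)=j(M^-\cup M^+),\qquad
\bar\eps_\tau(Q)=\tfrac12(\eps_{Q^-}+\eps_{Q^+})>\tau .
\]
By \eqref{eq:union} and \eqref{eq:interval},
\begin{equation}\label{eq:short}
\begin{aligned}
x(H_\tau(Q))&=1+\nu(M^-)+\nu(M^+)-\nu(M^-\cup M^+)\\
&=\nu(M^-)+\nu(M^+)+j_\tau(Q)+\bar\eps_\tau(Q).
\end{aligned}
\end{equation}

\section{A decomposition that saves long edges}\label{sec:dec}

Gottschalk and Vygen \cite{GV18} proved that $x$ is the expectation of a random
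$\tau$-tree, where $\tau$ is uniform in $[0,1)$. We fix a parameter
$0\le k\le\frac13$ and decompose instead the smaller vector $y$ given by
\[
y_e=(1-k\,\ell(e))\,x_e .
\]
The missing value will be taken from the short edges of the layers. The case
$k=0$ of our decomposition is the theorem of \cite{GV18}.

\subsection{Shares}

We divide the value $\nu(M)$ of each $\tau$-block $M$ between its two ends. Put
$m_\tau(\emptyset)=m_\tau(V)=\infty$. The \emph{dearer} end $Q$ of $M$ is the
one with the larger $m_\tau$, with ties broken arbitrarily. It receives the
\emph{share}
\[
\bigl(\tfrac12(1-\eps_Q)-j(M)\bigr)^+ ,
\]
and the other end $Q'$ receives the rest of $\nu(M)$. By \eqref{eq:interval} the
rest is $\min\{\nu(M),\frac12(1-\eps_{Q'})\}$. Hence, for either end $Q$ of $M$,
\begin{equation}\label{eq:share}
0\ \le\ \text{the share of $Q$ in $M$}\ \le\ \min\{\nu(M),\tfrac12(1-\eps_Q)\}.
\end{equation}
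Let $a^-_\tau(Q)$ and $a^+_\tau(Q)$ be the shares of $Q$ in the $\tau$-blocks to
its left and to its right. For $Q\in\cC_\tau$ and $U\subseteq V$, define
\begin{gather*}
a_\tau(Q)=a^-_\tau(Q)+a^+_\tau(Q),\qquad
\gamma_\tau(Q)=k\bigl(1+a_\tau(Q)-x(H_\tau(Q))\bigr),\\
g_\tau(U)=\sum_{Q\in\cC_\tau\text{ splits }U}\gamma_\tau(Q)-k\,x(\Lambda_\tau\cap E(U)).
\end{gather*}
The number $\gamma_\tau(Q)$, which may be negative, is the amount of short edge
that will be missing at $Q$ in layer $\tau$.

\begin{lemma}\label{lem:gamma}
\begin{itemize}
\item[(i)] $\gamma_\tau(Q)\le k$ and
$\gamma_\tau(Q)\le k\,x(\delta(Q)\bs H_\tau(Q))$.
\item[(ii)] If $N=Q'\bs Q$ is a $\tau$-interval, then
$g_\tau(N)=k\bigl(\nu(N)-a^+_\tau(Q)-a^-_\tau(Q')\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:share} and \eqref{eq:short},
$\gamma_\tau(Q)\le k\,\nu(M^-\cup M^+)\le k$. Also
$1+a_\tau(Q)\le2-\eps_Q=x(\delta(Q))$. This proves (i).

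For (ii), let $N$ consist of the $\tau$-blocks $M_0,\dots,M_p$. The edges between
distinct blocks of $N$ have total value $p+\sum_i\nu(M_i)-\nu(N)$. They are the
$\tau$-long edges in $E(N)$ and the $\tau$-short edges at the $p$ cuts that split
$N$. The sum of $1+a_\tau$ over these cuts is
$p+\sum_i\nu(M_i)-a^+_\tau(Q)-a^-_\tau(Q')$. Subtracting gives the claim.
\end{proof}

Consequently, if $N=Q'\bs Q$ and $\sigma\le\min\{\eps_Q,\eps_{Q'}\}$, then
\begin{equation}\label{eq:b}
b_\sigma(N):=\nu(N)-\int_0^\sigma g_\tau(N)\,d\tau
=(1-k\sigma)\nu(N)+k\int_0^\sigma\bigl(a^+_\tau(Q)+a^-_\tau(Q')\bigr)d\tau .
\end{equation}

\subsection{Slack of vertex sets}

The next two lemmas show that the subtour constraints have enough slack for the
exchange of long edges for short ones.

\begin{lemma}\label{lem:line}
Every interval $R$ satisfies $\int_0^1g_\tau(R)\,d\tau\le\nu(R)$.
\end{lemma}

\begin{proof}
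Let $R=Q'\bs Q$, and let $\mathcal I$ be the set of members of
$\cC\cup\{\emptyset,V\}$ from $Q$ to $Q'$, inclusive. Let $\mathcal I_\tau$
consist of those with $\eps>\tau$. Let $n_\tau\in\{0,1,2\}$ count the members of
$\mathcal I_\tau\bs\{Q,Q'\}$ that are first or last in $\mathcal I_\tau$.

If $|\mathcal I_\tau|\le1$, then $g_\tau(R)\le kn_\tau$. Otherwise the first and
last members bound a $\tau$-interval $R_\tau\subseteq R$. Passing from $R$ to
$R_\tau$ decreases neither $j$ nor the $\eps$-value of an end, so
$\nu(R_\tau)\le\nu(R)$. Moreover $g_\tau(R)\le g_\tau(R_\tau)+kn_\tau$. In both
cases Lemma~\ref{lem:gamma} gives $g_\tau(R)\le k\nu(R)+kn_\tau$.

Next, $n_\tau+|\mathcal I_\tau\cap\{Q,Q'\}|=\min\{2,|\mathcal I_\tau|\}$.
Therefore $\int_0^1n_\tau\,d\tau+\eps_Q+\eps_{Q'}$ is the sum of the two largest
$\eps$-values in $\mathcal I$. Applying \eqref{eq:interval} to the interval
between those two members shows that this sum is at most
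$2-2j(R)=2\nu(R)+\eps_Q+\eps_{Q'}$. Thus
$\int_0^1g_\tau(R)\,d\tau\le3k\nu(R)\le\nu(R)$.
\end{proof}

\begin{lemma}\label{lem:slack}
Let $U$ be a nonempty vertex set such that the $0$-blocks meeting $U$ are
consecutive. Then $\int_0^1g_\tau(U)\,d\tau\le\nu(U)$.
\end{lemma}

\begin{proof}
Partition $U$ into \emph{pieces}. The \emph{full} pieces are the maximal
intervals contained in $U$. The \emph{partial} pieces are the nonempty sets
$U\cap L$, where $L$ is a $0$-block not contained in $U$. The pieces are ordered
from left to right, and no two full pieces are consecutive. Between two
consecutive pieces lies exactly one narrow cut, which we call \emph{exposed}.
Every other narrow cut that splits $U$ splits a full piece. By
Lemma~\ref{lem:line} and $\gamma_\tau\le\frac12$,
\[
\int_0^1g_\tau(U)\,d\tau\le\sum_{R\text{ full}}\nu(R)+\sum_{Q\text{ exposed}}\frac{\eps_Q}2 .
\]
Let $X$ be the total value of the edges between distinct pieces. By
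\eqref{eq:union}, it suffices to prove
\begin{equation}\label{eq:X}
X\le\sum_{W\text{ partial}}\nu(W)+\sum_{Q\text{ exposed}}\Bigl(1-\frac{\eps_Q}2\Bigr).
\end{equation}

Let $W$ be a partial piece in the block $L=Q'\bs Q$, and put $P=V\bs Q'$. Since
$\{s\}$ and $\{t\}$ are blocks, $s\in Q$ and $t\in P$. No narrow cut lies
strictly between $Q$ and $Q'$, so \eqref{eq:nu} gives $\nu(Q\cup W)\ge\frac12$
and $\nu(W\cup P)\ge\frac12$. It also gives $\nu(Q\cup W\cup P)\ge1$, since this
is a proper subset of $V$ containing $s$ and $t$. Using \eqref{eq:union},
$\nu(Q)=\frac12(1-\eps_Q)$ and $\nu(P)=\frac12(1-\eps_{Q'})$, we obtain
\begin{align}
x(Q,W)&\le\nu(W)+(1-\tfrac12\eps_Q),\label{eq:p1}\\
x(W,P)&\le\nu(W)+(1-\tfrac12\eps_{Q'}),\label{eq:p2}\\
x(Q,W)+x(W,P)+x(Q,P)&\le\nu(W)+(1-\tfrac12\eps_Q)+(1-\tfrac12\eps_{Q'}).\label{eq:p3}
\end{align}
Select one inequality for each partial piece $W$. If $W$ is not the first piece,
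take \eqref{eq:p3} when a full piece comes next, and \eqref{eq:p1} otherwise. If
$W$ is the first piece, take \eqref{eq:p2} when a full piece comes next, and
$0\le\nu(W)$ otherwise. The right-hand sides add up to that of \eqref{eq:X}.

Consider an edge between distinct pieces. If its right end lies in a partial
piece, it is counted on the left-hand side for that piece. If its right end lies
in a full piece, it is counted for the preceding partial piece. This proves
\eqref{eq:X}.
\end{proof}

\subsection{The decomposition theorem}

A \emph{$\tau$-forest} is a union of spanning trees of the $\tau$-blocks, one for
each block.

\begin{theorem}\label{thm:dec}
There are convex combinations $z_\tau$ of $\tau$-forests, and probability vectors
$\eta_{\tau,Q}$ supported on $H_\tau(Q)$, such that
\begin{equation}\label{eq:dec}
y=\int_0^1\Bigl(z_\tau+\sum_{Q\in\cC_\tau}(1-\gamma_\tau(Q))\,\eta_{\tau,Q}\Bigr)d\tau .
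\end{equation}
\end{theorem}

\begin{proof}
For $A\subseteq E$ define
\begin{gather*}
\rho_\tau(A)=\sum_{\tau\text{-blocks }M}r(A\cap E(M))
+\sum_{Q\in\cC_\tau:\,A\cap H_\tau(Q)\ne\emptyset}(1-\gamma_\tau(Q)),\\
\varphi(A)=\int_0^1\rho_\tau(A)\,d\tau-y(A).
\end{gather*}
Since $1-\gamma_\tau(Q)\ge\frac23$, each $\rho_\tau$ is a positive combination of
matroid rank functions. By Lemma~\ref{lem:gamma}(ii) and \eqref{eq:share},
$\varphi(E)=-\int_0^1g_\tau(V)\,d\tau=0$. By Lemma~\ref{lem:sum}, it remains to
prove $\varphi(A)\ge0$ for all $A$. We use induction on $d(A)=r(A)-r_\cC(A)\ge0$.

A \emph{component} of $A$ is the vertex set of a connected component of $(V,A)$.
Call $A$ \emph{$\cS$-regular} if $r_\cS(A)=r(A)$, that is, if some $\cS$-tree
contains a maximal forest of $A$. Then the following hold.
\begin{itemize}
\item Each component meets consecutive $\cS$-blocks, and $A$ induces a connected
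graph on its intersection with each of them.
\item Each $Q\in\cS$ splits at most one component, and if it splits one, then $A$
has an $\cS$-short edge at $Q$.
\item $A$ is $\cS'$-regular for all $\cS'\subseteq\cS$.
\end{itemize}

Suppose that $d(A)=0$, so that $A$ is $\cC$-regular. With $U$ ranging over the
components,
\[
\rho_\tau(A)=\sum_U\Bigl(|U|-1-\sum_{Q\in\cC_\tau\text{ splits }U}\gamma_\tau(Q)\Bigr)
\quad\text{and}\quad y(A)\le\sum_Uy(E(U)).
\]
Hence $\varphi(A)\ge\sum_U\bigl(\nu(U)-\int_0^1g_\tau(U)\,d\tau\bigr)\ge0$ by
Lemma~\ref{lem:slack}.

Suppose now that $d(A)>0$. List the narrow cuts by nonincreasing $\eps$. Let
$\cS$ be the longest initial segment for which $A$ is $\cS$-regular, let $Q$ be
the next cut, and put $\eps=\eps_Q$. For $\tau\ge\eps$ we have
$\cC_\tau\subseteq\cS$, and for $\tau<\eps$ we have
$\cC_\tau\supseteq\cS\cup\{Q\}$.

Let $M$ be the $\cS$-block split by $Q$, and put $M_1=M\cap Q$ and $M_2=M\bs Q$.
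Let $Q_0$ be the left end of $M$. If $Q_0\ne\emptyset$, let $M_0$ be the
$\cS$-block to the left of $Q_0$. We say that $A$ \emph{skips} $M_1$ if it has an
edge between $M_0$ and $M_2$, but none between $M_0$ and $M_1$. Skipping $M_2$ is
defined symmetrically and is treated by the mirror images of Cases 1 and 2.

\medskip\noindent\emph{Case 1: either (a) $A$ induces a disconnected graph on
$U\cap M_i$ for some component $U$ and some $i\in\{1,2\}$, or (b) $A$ skips $M_1$
and the component $U$ split by $Q_0$ meets $M_1$.}

Let $N=M_i$ in (a) and $N=M_0\cup M_1$ in (b), and let $B=E(N)$. In both
situations $A$ induces a disconnected graph on $U\cap N$. Thus $(N,A\cap B)$ has
more components than there are components of $A$ meeting $N$, which means that
\begin{equation}\label{eq:gap}
r(A)+|N|-1\ge r(A\cup B)+r(A\cap B)+1 .
\end{equation}

For $\tau<\eps$, the set $N$ is a $\tau$-interval. So the edge set of each
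$\tau$-block, and each set $H_\tau(Q')$, is contained in $B$ or disjoint from it.
Therefore
\[
\rho_\tau(A)+\rho_\tau(B)=\rho_\tau(A\cup B)+\rho_\tau(A\cap B).
\]
The same identity holds for $r_\cC$, and $r_\cC(B)=|N|-1$. With \eqref{eq:gap}
this gives $d(A\cup B)+d(A\cap B)<d(A)$.

For $\tau\ge\eps$, the set $A\cap B$ has no $\tau$-short edge, and $A\cup B$ has
$\tau$-short edges at the same cuts as $A$. Since $A$ is $\cC_\tau$-regular and
$r_{\cC_\tau}\le r$, inequality \eqref{eq:gap} yields
\[
\rho_\tau(A)+|N|-1\ge\rho_\tau(A\cup B)+\rho_\tau(A\cap B)+1 .
\]
For these $\tau$, the set $B$ has no $\tau$-long edge. Integrating, we get
\[
\varphi(A)\ge\varphi(A\cup B)+\varphi(A\cap B)+(1-\eps)-b_\eps(N).
\]
Both ends of $N$ have $\eps$-value at least $\eps$. Hence $\nu(N)\le1-\eps$, and
the two shares in \eqref{eq:b} add up to at most $1-\eps$. So
$b_\eps(N)\le1-\eps$, and $\varphi(A)\ge0$ by induction.

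\medskip\noindent\emph{Case 2: $A$ skips $M_1$, and the component split by $Q_0$
misses $M_1$.}

Let $Z=A\cap\delta(Q_0)$ and $\eps_0=\eps_{Q_0}\ge\eps$. All edges of $Z$ jump
over $M_1$, so $y(Z)\le1-\frac12(\eps_0+\eps)$ by \eqref{eq:interval}. Removing
$Z$ lowers $r$ and preserves $r_\cC$, so $d(A\bs Z)<d(A)$.

The set $Z$ contains an edge between $M_0$ and $M_2$. For $\tau\ge\eps_0$ this
edge lies within a $\tau$-block, and its ends are disconnected in $A\bs Z$; so
removing $Z$ lowers $\rho_\tau$ by at least $1$. For $\eps\le\tau<\eps_0$ the
edge is $\tau$-short at $Q_0$; so $\rho_\tau$ drops by at least
$1-\gamma_\tau(Q_0)\ge\frac12$. The total drop is at least
$1-\eps_0+\frac12(\eps_0-\eps)\ge y(Z)$. Thus
$\varphi(A)\ge\varphi(A\bs Z)\ge0$.

\medskip\noindent\emph{Case 3: none of the previous cases applies.}

Since $A$ skips neither $M_1$ nor $M_2$ and is not $(\cS\cup\{Q\})$-regular,
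\[
r(A\cap E(M))\ge r(A\cap E(M_1))+r(A\cap E(M_2))+2 .
\]
As (a) fails, two different components each contain an edge of $A$ between $M_1$
and $M_2$. Let $Z=A\cap\delta(Q)$. Removing $Z$ lowers $r$ by at least $2$ and
$r_\cC$ by at most $1$, so $d(A\bs Z)<d(A)$. For $\tau\ge\eps$ it lowers
$\rho_\tau$ by at least $2$.

Choose $\tau^*\in[0,\eps]$ so that, for $\tau<\eps$, the set $Z$ meets
$H_\tau(Q)$ exactly when $\tau\ge\tau^*$. The total drop of the $\rho_\tau$ is at
least
\begin{equation}\label{eq:drop}
2(1-\eps)+\int_{\tau^*}^{\eps}(1-\gamma_\tau(Q))\,d\tau
=2-\eps-\tau^*-\int_{\tau^*}^{\eps}\gamma_\tau(Q)\,d\tau .
\end{equation}
Let $H=\bigcup_{\tau<\tau^*}H_\tau(Q)$. It is disjoint from $Z$, and
$x(H)\ge\tau^*$ by \eqref{eq:short}. Hence
\[
y(Z)\le y(\delta(Q)\bs H)\le2-\eps-\tau^*-k\int_{\tau^*}^{\eps}x(\delta(Q)\bs H_\tau(Q))\,d\tau .
\]
By Lemma~\ref{lem:gamma}(i), this is at most \eqref{eq:drop}. Thus
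$\varphi(A)\ge\varphi(A\bs Z)\ge0$.
\end{proof}

\section{Rounding with long correction edges}\label{sec:round}

The algorithm has one free parameter $\alpha$, which will be $\frac1{45}$ or $0$.
The other parameters are determined by
\begin{equation}\label{eq:settings}
\alpha+2\beta=1,\qquad \kappa=\tfrac23\beta,\qquad k=\frac{\kappa}{1+\alpha}.
\end{equation}
This gives $k=\frac{22}{69}$ or $k=\frac13$, so $\frac3{10}\le k\le\frac13$ in
both cases.

\begin{lemma}\label{lem:colour}
The cuts of $\cC_\tau$ can be coloured with three colours so that, for every
$\theta\ge0$, consecutive members of the chain
$\cB_\theta=\{Q\in\cC_\tau:m_\tau(Q)>\theta\}$ have different colours.
\end{lemma}

\begin{proof}
Process the cuts by nonincreasing $m_\tau$. Give each a colour different from
those of the nearest coloured cut on its left and the nearest on its right. Each
$\cB_\theta$ is an initial segment of the processing order. Hence, of two
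consecutive members, the earlier was such a nearest cut when the later was
coloured.
\end{proof}

Fix such a colouring for every layer, and fix a decomposition \eqref{eq:dec}.

\medskip\noindent\textbf{Randomized Christofides' algorithm with partial deletion:}
\begin{enumerate}
\item Choose $\tau$ uniformly from $[0,1)$ and, independently, a uniformly random
colour. Let $\cD$ be the set of cuts of $\cC_\tau$ that have the other two
colours.
\item Sample a $\tau$-forest according to $z_\tau$. For each
$Q\in\cC_\tau\bs\cD$, add an edge sampled from $\eta_{\tau,Q}$. Let $K$ be the
resulting forest and $T$ its set of wrong degree vertices.
\item For each edge $e$, let $R(e)$ be the sum of $m_\tau(Q)$ over the cuts
$Q\in\cD$ crossed by $e$, with one largest term omitted. Compute a cheapest
$T$-join $F$ for the costs $c+2R$.
\item Form the multiset union of $K$ and $F$. For each $e\in F$ and each cut $Q$
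counted in $R(e)$, add two copies of $e_\tau(Q)$. Shortcut an Eulerian trail from
$s$ to $t$ to a Hamiltonian $s$-$t$ path.
\end{enumerate}

Steps 3 and 4 are the reconnection scheme of \cite{SvZ19}. To see that the trail
exists, note that the components of $K$ are the $\cD$-blocks. Every $Q\in\cD$ is
$T$-odd, so some $e\in F$ crosses it. The edge $e$ and the edges added for it
connect all $\cD$-blocks from one end of $e$ to the other. Hence the multigraph
is connected, and its only odd-degree vertices are $s$ and $t$. The output costs
at most $c(K)+c(F)+2R(F)$.

\subsection{The fractional $T$-join}

Let $J=K\cup\{e_\tau(Q):Q\in\cD\}$; this is a $\tau$-tree. Every edge of $K$ will
carry the correction
\[
w_e=\kappa\bigl(\ell(e)+\tfrac3{10}\ell(e)^2\bigr).
\]
Since $k\ge\frac3{10}$, the part of $x$ withheld from the decomposition pays for
it:
\begin{equation}\label{eq:w}
w_ey_e\le\kappa\,\ell(e)x_e=(1+\alpha)(x_e-y_e).
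\end{equation}
What is still missing at a narrow cut $Q$ is the random quantity
\[
u_Q=\begin{cases}
\bigl(\beta\eps_Q-\alpha-w(K\cap\delta(Q))\bigr)^+&\text{if }\tau\ge\eps_Q\text{ and }|K\cap\delta(Q)|\ge2,\\
0&\text{otherwise.}
\end{cases}
\]
As in \cite{Gao15}, we place it on a single cheap edge. Let $e_Q=e_\sigma(Q)$ for
$\sigma$ just below $\eps_Q$. Then $c(e_Q)\le m_\sigma(Q)$ for all
$\sigma<\eps_Q$, and $e_Q$ crosses no cut of $\cC_\tau$ when $\tau\ge\eps_Q$.
Define
\[
f=\alpha\cX^J+\beta x+\sum_{e\in K}w_e\cX^{e}
+\sum_{Q\in\cD}\beta\eps_Q\cX^{e_\tau(Q)}+\sum_{Q\in\cC}u_Q\cX^{e_Q}.
\]

\begin{lemma}\label{lem:feasible}
The vector $f$ is a fractional $T$-join.
\end{lemma}

\begin{proof}
Let $Q$ be $T$-odd; by complementing, assume $s\in Q$. If $Q$ is not narrow, then
$f(\delta(Q))\ge\alpha+2\beta=1$. Otherwise $|K\cap\delta(Q)|$ is even, so
$Q\notin\cC_\tau\bs\cD$. If $Q\in\cD$, then
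$f(\delta(Q))\ge\alpha+\beta(2-\eps_Q)+\beta\eps_Q=1$. If $Q\notin\cC_\tau$, then
$Q$ splits a $\tau$-block, so $|K\cap\delta(Q)|\ge2$ and
$f(\delta(Q))\ge2\alpha+\beta(2-\eps_Q)+(\beta\eps_Q-\alpha)=1$.
\end{proof}

\subsection{Expected cost}

We begin with the cost of reconnection. This is where the colouring and the
definition of the shares are used.

\begin{lemma}\label{lem:reconnect}
For every $\tau$,
\[
\Ex\Bigl(\sum_ex_eR(e)\Bigm|\tau\Bigr)\le
\frac13\sum_{Q\in\cC_\tau}\bigl(1-\eps_Q-a_\tau(Q)+j_\tau(Q)\bigr)m_\tau(Q).
\]
\end{lemma}

\begin{proof}
The number $R(e)$ is the integral over $\theta\ge0$ of the number of pairs of
consecutive members of $\cD\cap\cB_\theta$ that are both crossed by $e$. So
$\sum_ex_eR(e)=\int_0^\infty Y_\theta\,d\theta$, where $Y_\theta$ is the sum of
$j(Q'\bs Q)$ over all consecutive pairs $Q\subsetneq Q'$ of $\cD\cap\cB_\theta$.

Let $B_1\subsetneq\dots\subsetneq B_n$ be the members of $\cB_\theta$, with
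$n\ge1$. Both $B_i$ and $B_{i+1}$ lie in $\cD$ with probability $\frac13$. Also
$B_i\notin\cD$ with probability $\frac13$, and then its neighbours lie in $\cD$.
Thus
\[
\Ex(Y_\theta\mid\tau)=\frac13\sum_{i=1}^{n-1}j(B_{i+1}\bs B_i)
+\frac13\sum_{i=2}^{n-1}j(B_{i+1}\bs B_{i-1}).
\]
In the second sum, $j(B_{i+1}\bs B_{i-1})\le j_\tau(B_i)$.

For the first sum, let $N=B_{i+1}\bs B_i$. We claim that
$a^+_\tau(B_i)+a^-_\tau(B_{i+1})\le\nu(N)$. If $N$ is a $\tau$-block, equality
holds. Otherwise the cuts of $\cC_\tau$ that split $N$ have $m_\tau\le\theta$, so
$B_i$ and $B_{i+1}$ are the dearer ends of the first and last $\tau$-blocks of
$N$. If both shares vanish, the claim is clear. If, say, $a^+_\tau(B_i)>0$, then
$a^+_\tau(B_i)\le\frac12(1-\eps_{B_i})-j(N)$, and the claim follows from
\eqref{eq:share} and \eqref{eq:interval}. The claim can be rewritten as
\[
j(B_{i+1}\bs B_i)\le\bigl[\tfrac12(1-\eps_{B_i})-a^+_\tau(B_i)\bigr]
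+\bigl[\tfrac12(1-\eps_{B_{i+1}})-a^-_\tau(B_{i+1})\bigr].
\]
The brackets for $a^-_\tau(B_1)$ and $a^+_\tau(B_n)$ do not occur here, and they
are nonnegative by \eqref{eq:share}. Hence
$\Ex(Y_\theta\mid\tau)\le\frac13\sum_{Q\in\cB_\theta}(1-\eps_Q-a_\tau(Q)+j_\tau(Q))$.
Integrating over $\theta$ finishes the proof.
\end{proof}

For $\sigma<\eps_Q$, let $M^-$ and $M^+$ be the $\sigma$-blocks next to $Q$. Using
\eqref{eq:short}, define
\begin{equation}\label{eq:L}
L_\sigma(Q)=x(H_\sigma(Q))-j_\sigma(Q)=\nu(M^-)+\nu(M^+)+\bar\eps_\sigma(Q)>0 .
\end{equation}

\begin{lemma}\label{lem:cost}
Suppose that every narrow cut $Q$ satisfies
\begin{equation}\label{eq:cond}
\Ex(u_Q)\le\tfrac23\alpha\eps_Q+\kappa\int_0^{\eps_Q}L_\sigma(Q)\,d\sigma .
\end{equation}
Then the expected cost of the output is at most $(1+\alpha+\beta)\,c(x)$.
\end{lemma}

\begin{proof}
Apart from the term $\beta x$, the vector $f$ uses only edges that cross at most
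one cut of $\cC_\tau$, and $R$ vanishes on these. By Lemmas~\ref{lem:Tjoin}
and~\ref{lem:feasible}, the output costs at most
\begin{equation}\label{eq:cost}
\begin{aligned}
&(1+\alpha)c(J)+\beta c(x)+\sum_{e\in K}w_ec_e\\
&\qquad-\sum_{Q\in\cD}(1-\beta\eps_Q)m_\tau(Q)+2\beta\sum_ex_eR(e)+\sum_{Q\in\cC}u_Qc(e_Q).
\end{aligned}
\end{equation}
Given $\tau$, the expected cost of the edge of $J$ at $Q\in\cC_\tau$ is
\[
\tfrac13c(\eta_{\tau,Q})+\tfrac23m_\tau(Q)\le
(1-\gamma_\tau(Q))\,c(\eta_{\tau,Q})+\gamma_\tau(Q)m_\tau(Q),
\]
because $\gamma_\tau(Q)\le\frac23$ and $c(\eta_{\tau,Q})\ge m_\tau(Q)$. So
\eqref{eq:dec} gives
\[
\Ex(c(J))\le c(y)+\int_0^1\sum_{Q\in\cC_\tau}\gamma_\tau(Q)m_\tau(Q)\,d\tau .
\]
It also gives $\Ex(\cX^K)\le y$, since $1-\gamma_\tau(Q)\ge\frac13$. By
\eqref{eq:w}, the first line of \eqref{eq:cost} has expectation at most
\[
(1+\alpha+\beta)c(x)+\int_0^1\sum_{Q\in\cC_\tau}(1+\alpha)\gamma_\tau(Q)m_\tau(Q)\,d\tau .
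\]
Now apply Lemma~\ref{lem:reconnect} to the second line. By \eqref{eq:settings},
the total coefficient of $m_\tau(Q)$ is
\begin{multline*}
\kappa\bigl(1+a_\tau(Q)-x(H_\tau(Q))\bigr)-\tfrac23(1-\beta\eps_Q)
+\kappa\bigl(1-\eps_Q-a_\tau(Q)+j_\tau(Q)\bigr)\\
=-\tfrac23\alpha-\kappa L_\tau(Q).
\end{multline*}
It is negative, so we may replace $m_\tau(Q)$ by $c(e_Q)$. Then the coefficient
of each $c(e_Q)$ is nonpositive by \eqref{eq:cond}.
\end{proof}

It remains to check \eqref{eq:cond}. Fix a narrow cut $Q$, write $\eps=\eps_Q$,
and omit $Q$ from $H_\sigma$, $L_\sigma$, $j_\sigma$ and $\bar\eps_\sigma$. The
long edges of $K$ can fail to repair $Q$ when $K$ crosses it by short edges. For
$\sigma<\eps$ we therefore consider
\[
q_\sigma=\Pr(\tau\ge\eps,\ |K\cap H_\sigma|\ge2),\qquad
q'_\sigma=\Pr(\tau\ge\eps,\ |K\cap H_\sigma|=1).
\]

\begin{lemma}\label{lem:prob}
For $0\le\sigma<\eps$,
\begin{itemize}
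\item[(i)] $L_\sigma\ge q_\sigma+\frac23\sigma$;
\item[(ii)] $L_\sigma\ge4q_\sigma+2q'_\sigma+\frac43\sigma-2+\eps$;
\item[(iii)] if $\cC_\sigma=\cC$, then $L_\sigma\ge q_\sigma+\bar\eps_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M=Q''\bs Q'$ be a $\sigma$-block, and evaluate \eqref{eq:dec} on $E(M)$. A
layer $\tau<\sigma$ contributes $|M|-1$ minus the sum of $\gamma_\tau$ over the
cuts of $\cC_\tau$ that split $M$. A layer $\tau\ge\sigma$ contributes
$z_\tau(E(M))$, and it has no long edge in $E(M)$. Rearranging,
\[
\int_\sigma^1\bigl(|M|-1-z_\tau(E(M))\bigr)d\tau=b_\sigma(M).
\]
The integrand is the expected number of components of $K$ on $M$, minus one. If
the forest $K$ has two edges in $H_\sigma$, then it is disconnected on $M^-$ or
on $M^+$. Therefore
\begin{equation}\label{eq:q}
q_\sigma\le b_\sigma(M^-)+b_\sigma(M^+).
\end{equation}
If $\cC_\sigma=\cC$, then $b_\sigma(M)=\nu(M)$, which proves (iii).

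In general, let $\tau<\sigma$, and let $M'$ be the first $\tau$-block in $M$. We
have $j(M')\ge j(M)$, and the right end of $M'$ has $\eps$-value above $\tau$. So
\eqref{eq:share} and \eqref{eq:interval} give
\[
a^+_\tau(Q')\le\nu(M')\le\nu(M)+\tfrac12(\eps_{Q''}-\tau).
\]
The symmetric bound holds for $a^-_\tau(Q'')$. By \eqref{eq:b},
\[
b_\sigma(M)\le(1+k\sigma)\nu(M)+\tfrac12k\sigma(\eps_{Q'}+\eps_{Q''}-\sigma).
\]
Put $v=\nu(M^-)+\nu(M^+)$, so that $L_\sigma=v+\bar\eps_\sigma$. If $v\ge1-\eps$,
then $v\ge q_\sigma$ and (i) is clear. Otherwise \eqref{eq:q} gives
\[
q_\sigma\le v+k\sigma(v+\eps)+k\sigma(\bar\eps_\sigma-\sigma)
\le v+\tfrac13\sigma+(\bar\eps_\sigma-\sigma),
\]
which is (i).

For (ii), evaluate \eqref{eq:dec} on $H_\sigma$. Each layer $\tau<\sigma$
contributes at least $1-\gamma_\tau(Q)\ge\frac23$, because
$H_\tau\subseteq H_\sigma$. In a layer $\tau\ge\eps$ the set $H_\sigma$ lies
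within one block, so these layers together contribute at least
$2q_\sigma+q'_\sigma$. Hence
$x(H_\sigma)\ge y(H_\sigma)\ge2q_\sigma+q'_\sigma+\frac23\sigma$. Since
$j_\sigma\le2-\eps-x(H_\sigma)$, we have $L_\sigma\ge2x(H_\sigma)-2+\eps$, and
(ii) follows.
\end{proof}

\subsection{The bound $\frac32+\frac1{90}$}

\begin{theorem}\label{thm:main}
For every metric $c$ and every feasible solution $x$ of (L.P.), there is a
Hamiltonian $s$-$t$ path of cost at most $\frac{68}{45}\,c(x)$. Hence the
integrality ratio of (L.P.) is at most $\frac32+\frac1{90}$.
\end{theorem}

\begin{proof}
Take $\alpha=\frac1{45}$. Then $\beta=\frac{22}{45}$, $\kappa=\frac{44}{135}$ and
$1+\alpha+\beta=\frac{68}{45}$. We verify \eqref{eq:cond} for a narrow cut $Q$.

For $\sigma<\eps$, let $n_\sigma$ be the number of $\sigma$-long edges in
$K\cap\delta(Q)$; the other edges of $K\cap\delta(Q)$ lie in $H_\sigma$. Put
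$h(\sigma)=1+\frac35\sigma$ and $p(\sigma)=1+\frac95\sigma$. Since
$w_e=\kappa\int_0^{\ell(e)}h$, we have
$w(K\cap\delta(Q))\ge\kappa\int_0^\eps h(\sigma)n_\sigma\,d\sigma$. Let
\[
D(\eps)=\frac{\beta\eps-\alpha}{\kappa}-\int_0^\eps p(\sigma)\,d\sigma
=\frac\eps2-\frac3{44}-\frac9{10}\eps^2 .
\]
On the event that $\tau\ge\eps$ and $|K\cap\delta(Q)|\ge2$, we get
\[
\frac{u_Q}\kappa\le D(\eps)^++\int_0^\eps\bigl(p(\sigma)-h(\sigma)n_\sigma\bigr)^+d\sigma .
\]
If $n_\sigma=0$, the integrand is $p(\sigma)$ and $|K\cap H_\sigma|\ge2$. If
$n_\sigma=1$, it is $\frac65\sigma\le p(\sigma)$ and $|K\cap H_\sigma|\ge1$. If
$n_\sigma\ge2$, it vanishes, as $p\le2h$ on $[0,1]$. Therefore
\[
\frac{\Ex(u_Q)}\kappa\le(1-\eps)D(\eps)^+
+\int_0^\eps\bigl(p(\sigma)q_\sigma+\tfrac65\sigma q'_\sigma\bigr)d\sigma .
\]
Combining parts (i) and (ii) of Lemma~\ref{lem:prob} with weights
$1-\frac35\sigma$ and $\frac35\sigma$ gives
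\[
L_\sigma\ge p(\sigma)q_\sigma+\tfrac65\sigma q'_\sigma
+\tfrac23\sigma\bigl(1+\tfrac35\sigma\bigr)-\tfrac35\sigma(2-\eps).
\]
We integrate this and use $\frac{2\alpha}{3\kappa}=\frac1{22}$. Condition
\eqref{eq:cond} then follows once we show
\[
(1-\eps)D(\eps)^+\le P(\eps):=\eps\Bigl(\frac1{22}-\frac4{15}\eps+\frac{13}{30}\eps^2\Bigr)
\qquad(0<\eps\le1).
\]
The quadratic factor has discriminant $\frac{16}{225}-\frac{13}{165}<0$, so
$P(\eps)>0$. Moreover,
\begin{align*}
660\bigl(P(\eps)-(1-\eps)D(\eps)\bigr)&=45-345\eps+748\eps^2-308\eps^3\\
&=\Bigl(\eps-\frac5{18}\Bigr)^2\Bigl(\frac{5192}9-308\eps\Bigr)+\frac{355-540\eps}{729}.
\end{align*}
For $\eps\le\frac12$ both terms are nonnegative. For $\frac12\le\eps\le1$ the
first exceeds $1$ and the second exceeds $-1$. So \eqref{eq:cond} holds, and by
Lemma~\ref{lem:cost} some outcome of the algorithm costs at most
$\frac{68}{45}c(x)$.
\end{proof}

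\subsection{The bound $\frac32$ for narrow cuts of value at most $\frac53$}

\begin{theorem}\label{thm:53}
If every narrow cut $Q$ of $x$ has $x(\delta(Q))\le\frac53$, then there is a
Hamiltonian $s$-$t$ path of cost at most $\frac32c(x)$.
\end{theorem}

\begin{proof}
Take $\alpha=0$, so that $\beta=\frac12$ and $\kappa=\frac13$. Fix a narrow cut
$Q$; by assumption $\eps\ge\frac13$. With $n_\sigma$ as above,
$w(K\cap\delta(Q))\ge\frac13\int_0^\eps n_\sigma\,d\sigma$, and hence
\[
\Ex(u_Q)\le\tfrac16\eps(1-\eps)+\tfrac13\int_0^\eps q_\sigma\,d\sigma .
\]
For $\sigma<\frac13$ we have $\cC_\sigma=\cC$ and $\bar\eps_\sigma\ge\frac13$. We
use Lemma~\ref{lem:prob}(iii) for these $\sigma$, and part (i) for the others:
\[
\tfrac13\int_0^\eps L_\sigma\,d\sigma-\Ex(u_Q)
\ge\frac1{27}+\frac19\Bigl(\eps^2-\frac19\Bigr)-\frac{\eps(1-\eps)}6
=\frac{(3\eps-1)(15\eps-4)}{162}\ge0 .
\]
So Lemma~\ref{lem:cost} applies.
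\end{proof}

\begin{corollary}
If $6x$ is integral, then there is a Hamiltonian $s$-$t$ path of cost at most
$\frac32c(x)$.
\end{corollary}

\begin{proof}
For a narrow cut $Q$, the value $x(\delta(Q))=2|Q|-1-2x(E(Q))$ is a multiple of
$\frac13$. So it is at most $\frac53$.
\end{proof}

The corollary contains the half-integral case treated in \cite{Gao15}. It also
applies, for every metric, to the $\frac13$-integral extreme point used as a
counterexample in that paper.

\section{The remaining gap}\label{sec:gap}

We have not proved that the integrality ratio equals $\frac32$. The loss comes
from narrow cuts of value close to $2$. With $\alpha=0$, such a cut needs a
correction of $\frac12\eps_Q$. An edge $e$ with $\ell(e)=\eps_Q$ supplies only
$\frac13\eps_Q+O(\eps_Q^2)$, and the surplus guaranteed by Lemma~\ref{lem:prob}
is of order $\eps_Q^2$. The term $\alpha\cX^J$ covers the difference, at a cost of
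$\frac\alpha2c(x)$. The constant $\frac13$ arises twice: from the three colours
in Lemma~\ref{lem:colour}, and from the condition $3k\le1$ in
Lemma~\ref{lem:line}. A proof of the conjecture along these lines would have to
raise this constant to $\frac12$, or find another saving of first order in
$\eps_Q$.

\begin{thebibliography}{SSTvZ18}

\bibitem[AKS15]{AKS15}
H.-C. An, R.~Kleinberg, and D.~B. Shmoys.
Improving Christofides' algorithm for the $s$-$t$ path TSP.
{\em Journal of the ACM}, 62(5), 2015. arXiv:1110.4604.

\bibitem[EJ73]{EJ73}
J.~Edmonds and E.~L. Johnson.
Matching, Euler tours and the Chinese postman.
{\em Mathematical Programming}, 5:88--124, 1973.

\bibitem[Gao15]{Gao15}
Z.~Gao.
On the metric $s$-$t$ path traveling salesman problem.
{\em SIAM Journal on Discrete Mathematics}, 29(3), 2015. arXiv:1404.7569.

\bibitem[GV18]{GV18}
C.~Gottschalk and J.~Vygen.
Better $s$-$t$-tours by Gao trees.
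{\em Mathematical Programming}, 172:191--207, 2018. arXiv:1511.05514.

\bibitem[Hoo91]{Hoo91}
J.~A. Hoogeveen.
Analysis of Christofides' heuristic: Some paths are more difficult than cycles.
{\em Operations Research Letters}, 10:291--295, 1991.

\bibitem[KKO21]{KKO21}
A.~R. Karlin, N.~Klein, and S.~Oveis Gharan.
A (slightly) improved approximation algorithm for metric TSP.
In {\em Proceedings of the 53rd ACM Symposium on Theory of Computing}, pages 32--45, 2021.

\bibitem[Sch03]{Sch03}
A.~Schrijver.
{\em Combinatorial Optimization: Polyhedra and Efficiency}. Springer, Berlin, 2003.

\bibitem[Seb13]{Seb13}
A.~Seb\H{o}.
Eight-fifth approximation for the path TSP.
In {\em Proceedings of the 16th Conference on Integer Programming and Combinatorial Optimization}, pages 362--374, 2013.

\bibitem[SSTvZ18]{SSTvZ18}
F.~Schalekamp, A.~Seb\H{o}, V.~Traub, and A.~van Zuylen.
Layers and matroids for the traveling salesman's paths.
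{\em Operations Research Letters}, 46, 2018. arXiv:1703.07170.

\bibitem[SV14]{SV14}
A.~Seb\H{o} and J.~Vygen.
Shorter tours by nicer ears: 7/5-approximation for the graph-TSP, 3/2 for the path version, and 4/3 for two-edge-connected subgraphs.
{\em Combinatorica}, 34, 2014. arXiv:1201.1870.

\bibitem[SvZ19]{SvZ19}
A.~Seb\H{o} and A.~van Zuylen.
The salesman's improved paths through forests.
{\em Journal of the ACM}, 66(4), 2019. arXiv:1604.02486.

\bibitem[TV19]{TV19}
V.~Traub and J.~Vygen.
An improved upper bound on the integrality ratio for the $s$-$t$-path TSP.
{\em Operations Research Letters}, 47, 2019. arXiv:1808.10734.

\bibitem[TV24]{TV24}
V.~Traub and J.~Vygen.
{\em Approximation Algorithms for Traveling Salesman Problems}. Cambridge University Press, 2024.

\bibitem[TVZ22]{TVZ22}
V.~Traub, J.~Vygen, and R.~Zenklusen.
Reducing path TSP to TSP.
{\em SIAM Journal on Computing}, 51(3), 2022.

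\bibitem[Vyg16]{Vyg16}
J.~Vygen.
Reassembling trees for the traveling salesman.
{\em SIAM Journal on Discrete Mathematics}, 30(2), 2016. arXiv:1502.03715.

\bibitem[Zen19]{Zen19}
R.~Zenklusen.
A 1.5-approximation for path TSP.
In {\em Proceedings of the 30th ACM-SIAM Symposium on Discrete Algorithms}, 2019. arXiv:1805.04131.

\bibitem[Zho20]{Zho20}
X.~Zhong.
Slightly improved upper bound on the integrality ratio for the $s$-$t$ path TSP.
{\em Operations Research Letters}, 48, 2020. arXiv:2004.07217.

\end{thebibliography}

\end{document}
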